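\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ax}{Ax}

\title{On finitely presented isotypic groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many pairwise non-isomorphic finitely presented groups, each of which embeds elementarily into every other. These groups realize the same types. Hence B.~Plotkin's problem on isotypic finitely generated groups has a negative answer even for finitely presented groups.
\end{abstract}

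\maketitle

\section{Introduction}

Isotypicity is a strengthening of elementary equivalence that comes from B.~Plotkin's logical geometry \cite{PlIso}, \cite{PlLog}. We write $\tp_A(\bar a)$ for the set of first order formulas satisfied by a tuple $\bar a$ in a structure $A$.

\begin{defi}[see \cite{PlIso}, \cite{MR}]
Structures $A$ and $B$ are \emph{isotypic} if the types $\tp_A(\bar a)$ of finite tuples in $A$ are exactly the types $\tp_B(\bar b)$ of finite tuples in $B$. A structure is \emph{defined by types} if this relation determines it up to isomorphism.
\end{defi}

Plotkin asked whether isotypic finitely generated groups must be isomorphic, and whether a group isotypic to a finitely generated one must be finitely generated; see \cite[Problems 2.5 and 2.6]{PlLog} and \cite{Kou}. Myasnikov and Romanovskii \cite{MR} showed that virtually polycyclic groups, finitely generated metabelian groups and free solvable groups of finite rank are defined by types. Sklinos showed the same for finitely presented Hopfian groups; see \cite{Kou} and the survey \cite{EPl}. In the other direction, Gvozdevsky \cite{Gv} found two countable isotypic groups that are not isomorphic. His groups are not finitely generated, and he singles out the finitely generated case as the main problem of the subject.

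We show that both questions have a negative answer already for finitely presented groups. In particular, the Hopf property cannot be removed from the theorem of Sklinos.

\begin{thm}\label{Main}
There exist pairwise non-isomorphic finitely presented groups $G_1,G_2,\ldots$ such that $G_i$ embeds elementarily into $G_j$ for all $i$ and $j$. In particular, these groups are isotypic. They are also isotypic to groups of every infinite cardinality that are not finitely generated.
\end{thm}

The groups have the form $G_j=K^j\rtimes G$, where the module $K$ has $K^2$ as a direct summand. The group $G$ contains infinitely many normal copies $K_n$ of $K$. For large $n$, a formula of given complexity cannot tell $G$ from the split extension $K\rtimes (G/K_n)$, and the split extension absorbs further copies of $K$. The main difficulty is to have this property and a finite presentation at the same time.

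Some of the ideas have predecessors. Extensions with a common quotient were used to produce elementarily equivalent groups in \cite{KMO}. The presentation of $G$ combines Higman's embedding theorem with the construction of Rips \cite{Rips}. Lemma~\ref{Hull} is in the spirit of Sela's bound on rigid solutions \cite{Sela}, but we derive it from a theorem of Jaikin-Zapirain \cite{JZ}. Lemma~\ref{Section} is a variant of the canonical representatives of Rips and Sela \cite{RS}.

Section~\ref{ModuleSec} introduces the module $K$. In Section~\ref{GameSec} we study a game in which elements of a group are lifted to an extension one at a time. Section~\ref{SCSec} contains the small cancellation arguments. We construct $G$ in Section~\ref{GroupSec}, win the lifting game for its quotients in Section~\ref{SplitSec}, and prove Theorem~\ref{Main} in Section~\ref{ExamplesSec}.

\section{A module that absorbs its own powers}\label{ModuleSec}

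\begin{defi}
Let $R$ be the unital $\mathbb F_2$-algebra with generators $\alpha_1,\alpha_2,\beta_1,\beta_2$ and relations $\beta_i\alpha_j=\delta_{ij}$. Let $\Lambda=\St_5(R)$ be the Steinberg group, with generators $x_{ij}(r)$. Let $K=R^5$ be the module of columns, on which $\Lambda$ acts by elementary matrices.
\end{defi}

The group $\Lambda$ is finitely presented, as is $\St_n$ of any finitely presented ring for $n\ge4$ \cite[Theorem 3]{KM}. The module $K$ is generated by the first basis vector, which we denote by $e$.

\begin{prop}\label{Module}
\begin{enumerate}
\item $K\simeq K^2\oplus K'$ for some $\Lambda$-module $K'$.
\item The rings $\operatorname{End}_\Lambda(K^j)$, $j\ge1$, are pairwise non-isomorphic.
\item The groups $K^j\rtimes\Lambda$ and the $\Z\Lambda$-module $K$ are finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The idempotents $\alpha_1\beta_1$ and $\alpha_2\beta_2$ are orthogonal, and $K\alpha_i\beta_i\simeq K$.

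(2) The image of $\Lambda$ generates the ring $M_5(R)$, so $\operatorname{End}_\Lambda(K^j)=M_j(R)^{\rm op}$. The ring $R$ is the Cohn path algebra of the graph with one vertex and two loops. Over the Cohn path algebra of a finite graph, matrix rings of different sizes are not isomorphic \cite{AK}.

(3) Write $g\cdot v=gvg^{-1}$. Add to $\Lambda$ generators $e_1,\ldots,e_5$ and the relations
\[
e_i^2=[e_i,e_j]=1,\qquad x_{ij}(1)\cdot e_j=e_ie_j,\qquad x_{ij}(r)\cdot e_l=e_l\quad(l\ne j),
\]
where $r\in\{1,\alpha_1,\alpha_2,\beta_1,\beta_2\}$. The last relation follows for all $r\in R$, by additivity and the identity $x_{ij}(rs)=[x_{ip}(r),x_{pj}(s)]$ with $p\notin\{i,j,l\}$.

Define $w_{ij}(r)$ by $x_{ij}(r)\cdot e_j=w_{ij}(r)e_j$. This element commutes with $e_l$ for $l\ne j$. Apply both sides of
\begin{equation}\label{StRel}
x_{ij}(r)x_{jl}(s)=x_{il}(rs)x_{jl}(s)x_{ij}(r)
\end{equation}
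with $s=1$ to $e_l$. This gives $w_{ij}(r)=w_{il}(r)$. Thus $w_i(r)=w_{ij}(r)$ does not depend on $j$, and it commutes with every $e_l$.

Taking $j\notin\{i,p,q\}$, we see that $x_{pq}(s)$ fixes $w_i(r)$ when $q\ne i$. Hence $w_i(r+s)=w_i(s)w_i(r)$. Applying \eqref{StRel} to $e_l$ once more gives $x_{ij}(r)\cdot w_j(s)=w_j(s)w_i(rs)$. So the elements $w_i(r)$ generate the normal closure of the $e_i=w_i(1)$. The $e_i$ are central in this normal closure, so it is abelian. Therefore it maps bijectively onto $K$, and we have presented $K\rtimes\Lambda$.

It follows that $K$ is a finitely presented module. By (1), $K^j$ is a quotient of $K$ by a cyclic submodule, so $K^j\rtimes\Lambda$ is finitely presented as well.
\end{proof}

\section{Lifting elements one at a time}\label{GameSec}

\begin{defi}
Let $\pi\colon E\to Q$ be an epimorphism of groups. In the \emph{lifting game} of length $k$, an opponent names $k$ elements of $Q$ one after another. Each named element $q$ must be answered at once by a preimage $s(q)\in E$, the same one if $q$ is repeated. We win if $s(q)s(q')=s(qq')$ whenever $q$, $q'$ and $qq'$ have all been named.
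\end{defi}

Given a winning strategy for a longer game, we may name extra elements ourselves. By naming inverses and partial products we can force the answers to satisfy any given equation that holds between named elements. The number of extra rounds depends only on the length of the equation.

The \emph{standard presentation} of the fundamental group of a graph of groups has as \emph{letters} all elements of the vertex groups and one letter for each edge. Its relations are the multiplication tables of the vertex groups, the conjugation relations for all elements of the edge groups, and the triviality of the letters of a maximal tree. A \emph{$k$-oracle} for $\pi$ is a rule that answers any $k$ successive letters by preimages in $E$, so that every standard relation involving only these letters holds.

The goal of this Section is the following theorem.

\begin{thm}\label{Tree}
Let $Q$ be the fundamental group of a finite graph of countable torsion-free groups. Suppose that for some $\kappa\ge1$ no nontrivial element fixes a segment of length $\kappa$ in the Bass--Serre tree. Then for every $k$ there is $k'$ with the following property. For any $\pi\colon E\to Q$, a $k'$-oracle yields a winning strategy in the lifting game of length $k$, which agrees with the oracle on elements represented by letters.
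\end{thm}

We begin with free groups. Let $F$ be free on a countable set $S$ of letters, and let $\D$ be Linnell's division ring of fractions of $\mathbb Q[F]$. Let $\delta\colon F\to\D^{(S)}$ be the vector of Fox derivatives, so that $\delta(gh)=\delta(g)+g\delta(h)$. For $H\le F$, let $V_H$ be the left $\D$-span of $\delta(H)$. Call a finitely generated subgroup $H$ \emph{closed} if $\delta(g)\in V_H$ implies $g\in H$. We use two known facts.

\begin{itemize}
\item[(F1)] Every finitely generated $H\le F$ lies in a closed subgroup $\ovl H$ such that $\delta$ maps a basis of $\ovl H$ to a basis of $V_H$. This is the $L^2$-closure of $H$; see \cite[Theorem 1.1 and Corollaries 1.2, 1.4, 1.5]{JZ}.
\item[(F2)] Elements of $F$ in distinct cosets $gH$ are right linearly independent over the division subring $\D_H$ generated by $H$; see \cite[Section 2.5]{JZ}.
\end{itemize}

Closed subgroups $L_i$ containing a closed subgroup $L$ are \emph{independent} over $L$ if the sum of the spaces $V_{L_i}/V_L$ is direct.

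\begin{lem}\label{Amalgam}
If the $L_i$ are independent over $L$, there is no relation $h_1\cdots h_\ell=1$ with $\ell\ge1$, $h_j\in L_{i_j}\setminus L$ and $i_j\ne i_{j+1}$. In particular, $L_i\cap L_{i'}=L$ for $i\ne i'$.
\end{lem}

\begin{proof}
Take a shortest such relation, and put $i=i_1$ and $p_j=h_1\cdots h_{j-1}$. The cosets $p_jL_i$ with $i_j=i$ are distinct. Indeed, equality for $j<j'$ would give $h_{j+1}\cdots h_{j'-1}\in L_i$, and so a shorter relation.

We have $\sum_jp_j\delta(h_j)=0$. By independence, $\sum_{i_j=i}p_j\delta(h_j)\in V_L$. Write vectors of $V_{L_i}$ as rows in the basis given by (F1). Then the vectors in $\delta(L_i)$ have entries in $\Z[L_i]$. Since $\delta(h_1)\notin V_L$, there is a column $\xi$ over $\D_{L_i}$ with $\delta(L)\xi=0$ and $\delta(h_1)\xi\ne0$. Now $\sum_{i_j=i}p_j(\delta(h_j)\xi)=0$, which contradicts (F2).
\end{proof}

Fix an epimorphism $\pi\colon E\to Q$ and a homomorphism $\varphi\colon F\to Q$. None of the bounds below depends on them or on $S$. A \emph{lift} on $L\le F$ is a homomorphism $f\colon L\to E$ with $\pi f=\varphi|_L$.

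Let $L\le L'$ be finitely generated. The letters in $L'\setminus L$ are called \emph{new}. The extension $L\le L'$ is \emph{good} if every lift on $L$ extends to a lift on $L'$ taking arbitrarily prescribed values in $\pi^{-1}(\varphi(s))$ at the new letters $s$. Otherwise it is \emph{bad}.

\begin{lem}\label{Bad}
Let $L$ be closed of rank $r$. An independent family of bad closed extensions of $L$ has at most $2^{3r+1}$ members.
\end{lem}

\begin{proof}
Let $\Gamma$ be the based Stallings graph of $L$ \cite{St}. Its base point and branch points cut it into at most $3r$ arcs. An extension $L\le L'$ induces a map $\Gamma\to\Gamma'$ of Stallings graphs, and the new letters are loops at the base point of $\Gamma'$.

Remove arcs of $\Gamma$ one at a time by the following rule. An arc may be removed if it has an edge whose image is neither a new loop nor the image of another edge that is still present.

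Suppose that all arcs can be removed, in the order $a_1,\ldots,a_p$, using edges with images $\varepsilon_1,\ldots,\varepsilon_p$. We show that the extension is good. Given a lift $f$ on $L$, use a maximal tree to assign to the arcs elements of $E$ that lie over their labels and induce $f$. Assign the prescribed values to the new loops of $\Gamma'$, and arbitrary preimages of the labels to all other edges except the $\varepsilon_j$. The image of $a_j$ crosses $\varepsilon_j$ once and avoids $\varepsilon_1,\ldots,\varepsilon_{j-1}$. So we can solve for the values at $\varepsilon_p,\ldots,\varepsilon_1$ in turn, making the product along the image of $a_j$ equal to the value of $a_j$. This defines the required lift on $L'$.

Thus for a bad extension the process stops at a nonempty union of arcs. It suffices to show that three independent extensions $L_1,L_2,L_3$ cannot stop at the same set $A$ of edges.

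Suppose they do. Let $A_i$ be the image of $A$ in the graph of $L_i$, and let $n_i$ be the number of elements of $A_i$ with only one preimage in $A$. The label of such an edge lies in $L_i\setminus L$. So $n_1+n_2+n_3\le|A|$ by Lemma~\ref{Amalgam}, and
\[
|A_1|+|A_2|+|A_3|\le\sum_i\frac{|A|+n_i}{2}\le 2|A|.
\]
Join each element of $A$ to its three images. The resulting bipartite graph has $3|A|$ edges and at most $3|A|$ vertices, so it contains a simple cycle. The elements of $A$ on this cycle all carry the same letter. Hence their initial vertices $Lg_1,\ldots,Lg_\ell$ are distinct. Reading indices cyclically, we get $g_jg_{j+1}^{-1}\in L_{i_j}\setminus L$ with $i_j\ne i_{j+1}$. The product of these elements is $1$, contrary to Lemma~\ref{Amalgam}.
\end{proof}

\begin{lem}\label{Hull}
For all $r$ and $m$ there is $c(r,m)$ such that every $H\le F$ of rank at most $r$ lies in a subgroup $L$ of rank at most $c(r,m)$ with the following property. Let $f$ be a lift on $L$, and let $J\ge H$ have rank at most $m$. Choose preimages of $\varphi(s)$ for the letters $s\in J$, equal to $f(s)$ whenever $s\in L$. Then some lift on $J$ takes these values and agrees with $f$ on $H$.
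\end{lem}

\begin{proof}
Put $L_0=\ovl H$. Given $L_j$, take a maximal independent family of its bad closed extensions. Let $L_{j+1}$ be the closure of the subgroup generated by $L_j$ and this family. Put $L=L_m$. Its rank is bounded by (F1) and Lemma~\ref{Bad}.

Given $J$, let $J_j$ be the closure of $\langle L_j,J\rangle$. If $L_j\le J_j$ is bad, then $V_{J_j}\cap V_{L_{j+1}}\ne V_{L_j}$ by maximality. Hence
\[
\dim V_{J_{j+1}}/V_{L_{j+1}}<\dim V_{J_j}/V_{L_j}.
\]
This dimension is at most $m$ for $j=0$, and when it vanishes we have $J_j=L_j$. So $L_j\le J_j$ is good for some $j\le m$. Extend $f|_{L_j}$ to $J_j$ with the chosen values at the new letters lying in $J$, and restrict to $J$.
\end{proof}

\begin{prop}\label{Free}
For every $k$ there is $k'$ with the following property. Suppose that $w_1,\ldots,w_k\in F$ are presented one at a time, and that an oracle supplies a preimage of $\varphi(s)$ for each letter $s$ we request. Using at most $k'$ requests, we can announce a value for each $w_i$ on receiving it, so that these values define a lift on $\langle w_1,\ldots,w_k\rangle$ and agree with the oracle whenever $w_i$ is a letter.
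\end{prop}

\begin{proof}
Put $c_k=k$ and $c_i=c(i,c_{i+1})$ for $i<k$. Let $H_i=\langle w_1,\ldots,w_i\rangle$. For $i<k$ let $L^{(i)}$ be given by Lemma~\ref{Hull} for $H_i$ and $m=c_{i+1}$, and let $L^{(k)}=H_k$.

In round $i$, request the letters lying in $L^{(i)}$. There are at most $c_i$ of them, since they form part of a basis. Choose a lift $f_i$ on $L^{(i)}$ that agrees with the oracle on these letters and, if $i>1$, with $f_{i-1}$ on $H_{i-1}$. Lemma~\ref{Hull} makes this possible. Announce $f_i(w_i)$. The lift $f_k$ takes all the announced values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tree}]
Let $F$ be free on the standard letters. The \emph{area} of a word trivial in $Q$ is the least number of conjugates of relators and their inverses with that product. By the normal form theorem, trivial words of bounded length have bounded area. Also, elements that move a fixed vertex $o$ a bounded distance have bounded length. Since $Q$ is torsion-free, we can choose shortest words $w(q)$ for $q\in Q$ with $w(q^{-1})=w(q)^{-1}$.

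The group $Q$ acts freely on unoriented segments $\sigma$ of length $\kappa$. So we can choose $g(\sigma)\in Q$ equivariantly, with $g(\sigma)o$ at uniformly bounded distance from $\sigma$. For $q\in Q$, list in order all segments $\sigma_1,\ldots,\sigma_\ell$ of length $\kappa$ in $[o,qo]$. Put $g_0=1$, $g_i=g(\sigma_i)$, $g_{\ell+1}=q$, and
\[
W(q)=w(g_0^{-1}g_1)\cdots w(g_\ell^{-1}g_{\ell+1}).
\]
Each factor has bounded length. In the cyclic word $W(q)W(q')W(qq')^{-1}$ the factors cancel along the three legs of the tripod spanned by $o$, $qo$ and $qq'o$, and at most $3\kappa$ of them remain. So this word has bounded area. So does $W(q)s^{-1}$ when a letter $s$ represents $q$.

When $q$ is named, present $W(q)$ in Proposition~\ref{Free} and answer with its value. Then consider all words of the two kinds above formed from the named elements. Their number is bounded in terms of $k$. Write each as a bounded product of conjugates of relators, and present the conjugating elements and all the letters involved. The oracle satisfies these relators, so the lift sends each of these words to $1$.
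\end{proof}

\section{Small cancellation on trees}\label{SCSec}

Let a group $\Gamma$ act on a tree $T$ without inversions. Let $\Rel$ be a set of hyperbolic elements closed under conjugation and inversion. Assume that for each $\rho\in\Rel$:
\begin{itemize}
\item the only elements of $\Rel$ with axis $\Ax(\rho)$ are $\rho^{\pm1}$;
\item every element preserving $\Ax(\rho)$ acts on it as a power of $\rho$.
\end{itemize}
A \emph{piece} is a segment contained in two different axes of elements of $\Rel$. Let $\deg\rho$ be the least number of pieces covering some fundamental segment of $\Ax(\rho)$, or $\infty$ if there is no such covering. The next lemma is the classical curvature count in the form we need.

\begin{lem}\label{Curv}
Suppose that $\deg\rho\ge6$ for all $\rho\in\Rel$.
\begin{enumerate}
\item No nontrivial element of $\langle\Rel\rangle$ fixes a vertex.
\item Let $\rho,\rho_1,\ldots,\rho_\ell\in\Rel$, where an odd number of the $\rho_i$ are conjugate to $\rho^{\pm1}$. If $\rho_1\cdots\rho_\ell$ is a product of $g\ge1$ squares, then $\deg\rho\le6(g-1)$.
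\end{enumerate}
\end{lem}

\begin{proof}
In both cases there are a compact connected surface $\Sigma$ and a homomorphism $\pi_1\Sigma\to\Gamma$ sending boundary circles $\partial_1,\ldots,\partial_\ell$ to elements $\rho_i\in\Rel$. In (1), $\Sigma$ is planar, with one more boundary circle $\partial_0$ representing the element that fixes a vertex. In (2), $\Sigma$ is non-orientable of genus $g$.

Suppose a simple arc joins two different circles $\partial_i$, $\partial_j$ with $i,j\ge1$, and the curve surrounding the arc and both circles maps to $1$. Then cut along this curve and glue in a disc. This lowers $\ell$ by $2$ and preserves the hypotheses, so we may assume that there is no such arc.

Let $\Sigma^\circ$ be obtained by collapsing $\partial_1,\ldots,\partial_\ell$ to points. Its Euler characteristic is $1$ in case (1) and $2-g$ in case (2). So it suffices to prove that, for $\ell\ge1$,
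\begin{equation}\label{GB}
\chi(\Sigma^\circ)\le\sum_{i=1}^\ell\Bigl(1-\frac{\deg\rho_i}6\Bigr).
\end{equation}

Map the universal cover of $\Sigma$ equivariantly to $T$, sending the lifts of $\partial_0$ to vertices and the other boundary lines homeomorphically onto their axes. Make the map transverse to the midpoints of edges. Their preimage projects to disjoint arcs and circles in $\Sigma$. Discard the circles.

A lifted arc joins two different boundary lines, since its ends have the same image. These lines have different axes. Indeed, suppose the axes coincide. If the lines cover different circles, the two elements of $\Rel$ are mutually inverse for the boundary orientation of a neighbourhood of the arc and the circles, and we have an arc of the excluded kind. If they cover the same circle, the second assumption on $\Rel$ shows that the two ends of the arc coincide in $\Sigma$, which is impossible.

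The arcs form a graph in $\Sigma^\circ$ with $\ell$ vertices and no monogonal disc faces. A run of consecutive arcs at $\partial_i$ separated by bigonal disc faces lies over a piece. Hence at least $\deg\rho_i$ corners at the $i$-th vertex do not belong to such bigons. Give weight $1/d$ to each corner of a disc face with $d$ corners, and weight $0$ to the other corners. The other faces, including the one containing $\partial_0$, have nonpositive Euler characteristic. Therefore
\[
\chi(\Sigma^\circ)\le\ell+\sum_{\text{corners}}\bigl(\text{weight}-\tfrac12\bigr).
\]
Corners of bigons contribute $0$, and every other corner contributes at most $-1/6$. This proves \eqref{GB}.
\end{proof}

\begin{defi}
For $n\ge6$ put $r_n=\prod_{i=2^n}^{2^{n+1}-1}ab^i$, and let
\[
B=\langle a,b\mid r_m\ (m\ge6)\rangle,\qquad
B_n=\langle a,b\mid r_m\ (m\ne n),\ r_n^2,\ [r_n,a],\ [r_n,b]\rangle .
\]
Denote by $z$ the image of $r_n$ in $B_n$.
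\end{defi}

Both exponent sums of $r_n$ are even. Each word $ab^ia$ occurs at most once in the cyclic words $r_m$, so a piece contains at most one letter $a$. Hence the presentation of $B$ satisfies $C'(1/8)$ and has no proper powers, and $B$ is torsion-free \cite[Theorem V.10.1]{LS}.

In the Cayley tree of the free group we have $\deg r_n\ge2^n$. By Lemma~\ref{Curv}(2),
\begin{equation}\label{Squares}
\text{if $z$ is a product of $g\ge1$ squares in $B_n$, then $2^n\le6(g-1)$.}
\end{equation}
In particular, $B_n$ is a central extension of $B$ by the group $\langle z\rangle$ of order $2$.

\begin{lem}\label{Local}
For every $m$ the following holds for all large $n$. Given any $m$ pairs $(q,q')$ in $B$, there is a set-theoretic section $\sigma\colon B\to B_n$ that commutes with conjugation and inversion, fixes $1$, $a$ and $b$, and satisfies $\sigma(q)\sigma(q')=\sigma(qq')$ for these pairs.
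\end{lem}

\begin{proof}
Let $\Omega$ consist of $1,a,b$, the elements $q,q',qq'$, and the inverses of all these. For each pair of conjugate elements $q_1,q_2\in\Omega$, choose $h$ with $hq_1=q_2h$, and add $h$ and $hq_1$. The resulting set $\Omega'$ has size bounded in terms of $m$.

Finding a section on $\Omega'$ that respects all equations $q_1q_2=q_3$ within $\Omega'$ is a system of linear equations over $\mathbb F_2$. Suppose it is inconsistent. Then some product of words $X_{q_1}X_{q_2}X_{q_3}^{-1}$ has even exponent sum in every variable and takes the value $z$. Such a word is a product of squares in the free group. Up to renaming variables, only finitely many words arise for given $m$. This contradicts \eqref{Squares} for large $n$.

So we have a section on $\Omega$ compatible with conjugation and inversion. No $h\in B_n$ is conjugate to $hz$ or to $h^{-1}z$, since otherwise $z$ would be a product of at most three squares. Thus each orbit of conjugation and inversion in $B_n$ maps bijectively onto an orbit in $B$. Choosing one orbit over each orbit of $B$, we extend the section to $B$. Finally, multiply it by a homomorphism $B\to\langle z\rangle$ that corrects the values at $a$ and $b$.
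\end{proof}

Now let $\rho_1,\ldots,\rho_p\in\Gamma$ satisfy the following condition for some integer $c\ge1$.

\begin{itemize}
\item[(SC)] Each $\rho_j$ has translation length at least $1000c$. If $g\Ax(\rho_i)$ and $\Ax(\rho_j)$ share more than $c$ edges, then $i=j$ and $g\in\langle\rho_j\rangle$.
\end{itemize}

By Lemma~\ref{Curv}(1), the normal closure $N$ of the $\rho_j$ acts freely on $T$. Attach to the graph $X^1=T/N$ one polygon for each $N$-orbit of axes of conjugates of the $\rho_j$. The resulting complex $X$ is simply connected, its pieces have length at most $c$, and $\Gamma/N$ permutes its polygons freely. Classical small cancellation theory (see \cite[Chapter V]{LS}, \cite{MW}) gives the following.

\begin{itemize}
\item[(X1)] Polygons are embedded, and two different polygons share at most $c$ edges.
\item[(X2)] Every nontrivial cyclically reduced loop in $X^1$ contains an arc of some polygon that omits at most $3c$ of its edges.
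\end{itemize}

\begin{lem}\label{Section}
Assume {\rm(SC)}, and let $T$ have a vertex $o$ with trivial stabilizer. Then there is a set-theoretic section $W\colon\Gamma/N\to\Gamma$ such that every element $W(q)W(q')W(qq')^{-1}$ is a product of at most $36$ conjugates of the $\rho_j^{\pm1}$.
\end{lem}

\begin{proof}
Identify each polygon $C$ with its boundary cycle. Form a graph $Y$ from $X^1$ by adding, for each $C$, an \emph{apex} joined to all vertices of $C$. We denote the apex by $C$ too. If a path passes through $x,C,y$ in succession, its \emph{angle} at $C$ is the distance from $x$ to $y$ along $C$. A \emph{shadow} of the path is obtained by replacing each such passage with a shortest arc of $C$.

\smallskip
\emph{Claim. If a simple loop in $Y$ consists of at most three geodesics, then its shadow is null-homotopic in $X^1$, and all its angles are at most $15c$.}
\smallskip

Fix a polygon $C$. A geodesic has at most five vertices within distance $2$ of the apex $C$. So, by (X1), the shadow crosses edges of $C$ at most $15c$ times apart from the passage through the apex $C$ itself. That passage contributes at most $|C|/2$ edges. As $|C|/2+15c<|C|-3c$, the shadow is null-homotopic by (X2). It therefore crosses every edge an even number of times, so the angle at $C$ is at most $15c$. This proves the Claim.

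Applying the Claim to bigons, we obtain two consequences.
\begin{itemize}
\item[(a)] If a geodesic has angle greater than $15c$ at $C$, then every geodesic with the same ends passes through $C$.
\item[(b)] For a vertex $u$ of $X$, the set $I_C(u)$ of second vertices of geodesics from $C$ to $u$ has diameter at most $15c$ along $C$.
\end{itemize}

For every polygon choose, equivariantly, a point in each nonempty set of its vertices and a shortest arc for each unordered pair of its vertices. Let $u_C$ be the point chosen in $I_C(u)$. For a geodesic $\eta$ in $Y$ from $u$ to $v$, define a path $\eta^\sharp$ in $X^1$ by replacing each passage $x,C,y$ with the chosen arcs $x\to u_C\to v_C\to y$. This operation commutes with translation and with reversal.

For $q\in\Gamma/N$, take a geodesic $\eta$ from the image of $o$ to its translate by $q$. Lift $\eta^\sharp$ to $T$ starting at $o$, and let $W(q)o$ be its endpoint. Since $\pi_1X^1=N$, it suffices to show that for any geodesic triangle in $Y$ with corners $u,v,w$ in $X$, the loop formed by the three paths $\eta^\sharp$ is a product of at most $36$ conjugates of polygons.

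Let $u'$ be the last common vertex of the two sides issuing from $u$. Up to $u'$ these sides form a \emph{leg}, that is, a chain of common edges and simple bigons. Define $v'$ and $w'$ likewise. We have $2d(u,u')\le d(u,v)+d(u,w)-d(v,w)$, and similarly at $v$ and $w$. So $u',v',w'$ either coincide or are the corners of a simple triangle lying between the legs.

At an apex on only one side the angle is at most $15c$, and by (b) the three chosen arcs are homotopic to the shortest arc. Hence our loop is a product of conjugates of the following loops: the shadows of the bigons and of the central triangle, which are trivial, and one loop in $C$ for each apex $C$ where sides meet. Each loop of the latter kind consists of at most $12$ shortest arcs, so it winds at most $6$ times. It remains to show that each leg has at most one nontrivial such loop before its end.

Let $C$ be a common apex before $u'$, with passages $x,C,y$ and $x',C,y'$. Its loop is
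\[
x\to u_C\to v_C\to y\to y'\to w_C\to u_C\to x'\to x .
\]
All these arcs except $u_C\to v_C$ and $w_C\to u_C$ have length at most $15c$. If one of the two angles is at most $15c$, the loop has length at most $225c<|C|$, so it is trivial. It is also trivial if $v_C=w_C$.

Let $C^*$ be the last common apex at which both angles exceed $15c$, if there is one. If $C$ precedes $C^*$, then by (a) all geodesics from $C$ to $v$ and to $w$ pass through $C^*$. Hence $I_C(v)=I_C(w)$, and $v_C=w_C$. So only the loop at $C^*$ can be nontrivial.
\end{proof}

\section{A finitely presented group with infinitely many normal copies of $K$}\label{GroupSec}

This Section is devoted to the following theorem.

\begin{thm}\label{Group}
There exist a finitely presented group $G$, an epimorphism $G\to\Lambda$ with finitely generated kernel $D$, and a normal subgroup $M$ of $G$ contained in the centre of $D$, such that:
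\begin{enumerate}
\item $M=\bigoplus_{n\ge6}K_n$, where each $K_n$ is isomorphic to $K$ as a $\Lambda$-module;
\item every element of $M$ is a product of squares of elements of $D$;
\item $Q=G/M$ has no nontrivial abelian normal subgroup.
\end{enumerate}
\end{thm}

Present the $\Z\Lambda$-module $K$ on the generator $e$ by finitely many relations
\begin{equation}\label{ModRel}
\lambda_{\tau1}e+\dots+\lambda_{\tau d}e=0,\qquad \lambda_{\tau i}\in\Lambda,\quad d=d(\tau)\ge2,
\end{equation}
where the relation with index $\tau=0$ is $e+e=0$. Adding relations of the form $\lambda e+\lambda e=0$, we may assume that the $\lambda_{\tau i}$ generate $\Lambda$.

A recursively presented torsion-free group embeds in a finitely presented torsion-free group \cite[Theorem 2.2]{Ch}. For each $\tau$ take a copy $\iota_\tau\colon B\to P_\tau$ of such an embedding.

\begin{defi}
The finitely presented group $G^0$ is obtained from the free product of the $P_\tau$ by adding generators $a,b,x,t_{\tau i}$ and the following relations, for $g,h\in\{a,b\}$ and $i\ne j$:
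\[
[x,g]=1,\qquad [t_{\tau i}gt_{\tau i}^{-1},\,t_{\tau j}ht_{\tau j}^{-1}]=1,\qquad \prod_{i=1}^{d(\tau)}t_{\tau i}gt_{\tau i}^{-1}=\iota_\tau(g).
\]
Put $z_n=r_n(a,b)\in G^0$, and let $Q^0$ be the quotient of $G^0$ by the normal closure of all the $z_n$. Put $y=t_{01}^{-1}t_{02}$ and $x'=yxy^{-1}$.
\end{defi}

Both groups map onto $\Lambda$, with $t_{\tau i}\mapsto\lambda_{\tau i}$ and the other generators going to $1$. Since $\iota_\tau(r_n)=1$, in $G^0$ we have
\begin{equation}\label{ZRel}
\prod_it_{\tau i}z_nt_{\tau i}^{-1}=1 .
\end{equation}
For $\tau=0$ this says that $yz_ny^{-1}=z_n^{-1}$. Hence both $x$ and $x'$ commute with every $z_n$.

To describe $Q^0$, put
\[
\Pi_\tau=B^{d(\tau)}*_BP_\tau,\qquad \Phi=\langle x\rangle*\mathop{\ast}_{(\tau,i)}B^{d(\tau)-1},\qquad U=B\times\Phi,
\]
where $B$ is embedded in $B^{d(\tau)}$ diagonally. The coordinates of the free factor $(\tau,i)$ are indexed by $j\ne i$.

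Consider the graph of groups whose vertex groups are $U$, the $\Pi_\tau$ and one trivial group. The last vertex is joined to all the others by edges with trivial groups, and these edges form the maximal tree. For each pair $(\tau,i)$ there is one more edge, with letter $t_{\tau i}$. It conjugates the subgroup $B\times B^{d(\tau)-1}$ of $U$ onto $B^{d(\tau)}\le\Pi_\tau$, placing the first factor in position $i$. Eliminating redundant generators shows that the fundamental group is $Q^0$.

Let $T$ be the Bass--Serre tree. Let $o$ and $u$ be its standard vertices with stabilizers $1$ and $U$.

\begin{lem}\label{Acyl}
No nontrivial element of $Q^0$ fixes a segment of length $5$ in $T$.
\end{lem}

\begin{proof}
If $g\ne1$ fixes an edge of type $(\tau,i)$, it determines a conjugacy class in $B^{d(\tau)}$. So it has a \emph{support} at that edge, the set of its nontrivial coordinates. If $g$ fixes a second edge at the $U$-end, the support is $\{i\}$, because $\Phi$ is a free product.

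A fixed segment of length $5$ contains a segment of length $4$ centred at a $\Pi_\tau$-vertex. Let its middle edges have types $(\tau,i)$ and $(\tau,j)$, so that the supports there are $\{i\}$ and $\{j\}$. Each of these edges corresponds to a coset of $B^{d(\tau)}$ in $\Pi_\tau$. If the cosets coincide, then $i\ne j$ while the supports are equal, which is absurd. If they differ, then $g$ is conjugate within $B^{d(\tau)}$ to a diagonal element. Then its support has $d(\tau)\ge2$ elements, again a contradiction.
\end{proof}

Choose a finite list $g_1,\ldots,g_p$ in the kernel of $G^0\to\Lambda$. Let it contain a set of normal generators of this kernel, and the conjugates of $x$ and $x'$ by all generators of $G^0$ and their inverses.

The exponent sum of $x$ is a homomorphism $\theta\colon U\to\Z$ that vanishes on the edge groups. So $x$ fixes only $u$, and $x'$ fixes only $yu\ne u$. Replacing $g_j$ by $g_jx'$ where necessary, we arrange that $g_ju\ne u$ for all $j$.

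\begin{lem}\label{Relators}
For a suitable odd number $\ell$ and suitable exponents, the elements
\[
\rho_j=g_j\,x^{m_{j1}}x'^{\,m_{j2}}x^{m_{j3}}\cdots x'^{\,m_{j,\ell-1}}x^{m_{j\ell}}\qquad(1\le j\le p)
\]
satisfy {\rm(SC)} for the action of $Q^0$ on $T$.
\end{lem}

\begin{proof}
The edges at $u$ are cosets of edge groups in $U$, so $\theta$ is defined on them. Define the \emph{size} of a turn, that is, of a pair of edges at $u$, as the absolute difference of the two values of $\theta$. It is $U$-invariant, so it makes sense at every translate of $u$.

Let $m_0$ bound the lengths of the segments $[u,hu]$ for $h\in\{g_j^{\pm1},y^{\pm1}\}$, the sizes of their turns, and the values of $|\theta|$ on their first edges. Put $c=10m_0$, take $\ell\ge1000c$, and let all the $m_{js}$ be distinct positive multiples of $10m_0$.

Substituting $x'=yxy^{-1}$, we see that the powers of $\rho_j$ trace a path made of translates of these segments. The turn at each junction has size within $2m_0$ of the corresponding $m_{js}$. So the path is reduced, it is the axis of $\rho_j$, and the translation length is at least $\ell$. Moreover, the size of a turn on an axis shows whether it is a junction, and if so it determines $(j,s)$.

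An overlap of $g\Ax(\rho_i)$ and $\Ax(\rho_j)$ longer than $c$ has four consecutive junctions in its interior. Hence $i=j$, and $g^{-1}$ acts on these junctions as a power of $\rho_j$. They span at least $6$ edges, so $g\in\langle\rho_j\rangle$ by Lemma~\ref{Acyl}.
\end{proof}

\begin{defi}
Let $G$ and $Q$ be the quotients of $G^0$ and $Q^0$ by the normal closures of $\rho_1,\ldots,\rho_p$. Let $M$ be the kernel of $G\to Q$, that is, the normal closure of the $z_n$.
\end{defi}

To compute $M$, we build for each $n$ an extension of $Q$ by $K$. Given $v_1,\ldots,v_d\in K$, let $B(v_1,\ldots,v_d)$ be the quotient of $B_n^d\times K$ in which the $i$-th copy of $z$ is identified with $v_i$. It is a central extension of $B^d$ by $K$. If $\sum v_i=0$, the image of the diagonal of $B_n^d$ is a copy of $B$. So by \eqref{ModRel} we can form
\[
\widehat\Pi_\tau=B(\lambda_{\tau1}e,\ldots,\lambda_{\tau d}e)*_{B\times K}(P_\tau\times K).
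\]

Define $\Phi_n$ like $\Phi$, with $B_n$ in place of $B$. Let $\widehat U$ be the quotient of $B_n\times\Phi_n\times K$ by the following identifications. The element $z$ of the first factor equals $e$, and the element $z$ in coordinate $j$ of the free factor $(\tau,i)$ equals $\lambda_{\tau i}^{-1}\lambda_{\tau j}e$. Thus $\widehat U$ is the central product of $B(e)$ with an amalgam over $K$ of central extensions of the free factors of $\Phi$.

The groups $\widehat\Pi_\tau$, $\widehat U$ and $K$ are central extensions by $K$ of the vertex groups of $Q^0$. Take the preimages of the old edge groups as new edge groups. The edges of the maximal tree identify the copies of $K$. The letter $t_{\tau i}$ matches the copies of $B_n$ as before and acts on $K$ by $\lambda_{\tau i}$. This respects all the identifications above.

The fundamental group $E_n^0$ of this graph of groups is an extension of $Q^0$ by $K$, and it acts on $K$ through $\Lambda$. There is an evident homomorphism $G^0\to E_n^0$ over $Q^0$. It sends $z_n$ to $e$ and kills $z_m$ for $m\ne n$.

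In $E_n^0$ the stabilizer of $\Ax(\rho_j)$ is $\langle\rho_j\rangle K$. It centralizes $\rho_j$, because $\rho_j$ is trivial in $\Lambda$. So Lemma~\ref{Curv}(1) applies to the action of $E_n^0$ on $T$, and the normal closure of the $\rho_j$ meets $K$ trivially. Let $E_n$ be the quotient by this normal closure. It is an extension of $Q$ by $K$, and we have a homomorphism $G\to E_n$ over $Q$.

\begin{proof}[Proof of Theorem~\ref{Group}]
The subgroup $D=\langle x,x'\rangle$ of $G$ contains all the $g_j$. Hence it is normal and equals the kernel of $G\to\Lambda$. In particular it contains $a$ and $b$, and every $z_n$ is central in $D$. So $M$ lies in the centre of $D$, which is a $\Lambda$-module. Statement (2) holds because $r_n$ has even exponent sums.

By \eqref{ZRel}, $z_n$ satisfies the relations \eqref{ModRel}. So the submodule $K_n$ generated by $z_n$ is a quotient of $K$. The homomorphism $G\to E_n$ sends $z_n$ to $e$ and kills the other $K_m$. This proves (1), and shows that
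\begin{equation}\label{Fibre}
G\simeq(G/K_n)\times_QE_n .
\end{equation}

For (3), let $Q$ act on the complex $X$ of Section~\ref{SCSec}, and keep the names $u$ and $o$ for the images of these vertices. Sizes of turns descend to $X$, and they are bounded on polygons. Let $A$ be an abelian normal subgroup of $Q$. Suppose that $hu\ne u$ for some $h\in A$. The relation
\[
h\,x^m\,h\,x^{-m}\,h^{-1}x^m\,h^{-1}x^{-m}=1
\]
gives a loop made of four translates of a fixed geodesic of $X^1$ between $u$ and $hu$. The turns at its four corners have sizes tending to infinity with $m$. So for large $m$ the loop is cyclically reduced, and no polygon contains any of these turns. By (X2), one of the four geodesics contains more than half of a polygon, which is impossible.

Thus $A$ fixes $u$. Being normal, it also fixes $t_{01}u$. These two vertices are joined by a path of length $3$ through $o$, and by (X2) this is the only geodesic between them. So $A$ fixes $o$, and $A=1$.
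\end{proof}

\section{The extensions $E_n$ are almost split}\label{SplitSec}

Here we establish the property of $G$ from which the elementary embeddings come.

\begin{thm}\label{Split}
Let $k\ge1$, and let $\Omega\subseteq G$ be finite. For all large $n$ there is a winning strategy in the lifting game of length $k$ for $E_n\to Q$ that answers the image in $Q$ of each $g\in\Omega$ by the image of $g$ in $E_n$.
\end{thm}

\begin{proof}
We proceed in three steps. Each step uses the preceding one for a number of rounds that does not depend on $n$.

\smallskip
\emph{Step 1: the groups $B$ and $\Pi_\tau$.} We lift elements of $B$ to $B_n$. We lift elements of $\Pi_\tau$ to the subgroup of $\widehat\Pi_\tau$ generated by $P_\tau$ and the image of $B_n^{d}$, where $d=d(\tau)$. This subgroup is an extension of $\Pi_\tau$ by the finite group spanned by the $\lambda_{\tau i}e$. So every element has at most $f$ lifts, where $f$ does not depend on $n$.

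On a choice $s$ of lifts we impose the following \emph{conditions}, each instance counting as one condition.
\begin{itemize}
\item[(i)] $s(q)s(q')=s(qq')$, for $q,q'$ both in $B$ or both in the same $\Pi_\tau$.
\item[(ii)] $s(b_1,\ldots,b_d)$ is the image of $(s(b_1),\ldots,s(b_d))$, for $(b_1,\ldots,b_d)\in B^d\le\Pi_\tau$.
\item[(iii)] $s(a)=a$, $s(b)=b$, and $s(g)=g$ for $g\in P_\tau$.
\end{itemize}

We claim that for every $m$ and all large $n$, any $m$ conditions can be satisfied simultaneously. Let $s$ on $B$ be a section $\sigma$ as in Lemma~\ref{Local}. Let $s$ be the identity on $P_\tau$, and on $B^d$ put
\[
s(b_1,\ldots,b_d)=\bigl(\sigma(b_1b_d^{-1}),\ldots,\sigma(b_{d-1}b_d^{-1}),1\bigr)\,\iota_\tau(b_d).
\]
Since $\sigma$ commutes with conjugation and inversion, this map commutes with inversion and with left and right multiplication by the amalgamated subgroup. Applying $s$ to each syllable of a reduced word therefore gives a well-defined section on $\Pi_\tau$.

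Conditions (iii) hold. An instance of (ii) follows from the equations $\sigma(b_ib_d^{-1})\sigma(b_d)=\sigma(b_i)$. When two reduced words in $\Pi_\tau$ are multiplied, $s$ respects all cancellations, and after them at most one pair of syllables merges. So an instance of (i) in $\Pi_\tau$ reduces to at most one instance in $B^d$. That follows from three instances of (ii) and $d$ instances of (i) in $B$. Thus every condition follows from boundedly many equations $\sigma(q)\sigma(q')=\sigma(qq')$, and the claim follows from Lemma~\ref{Local}.

Now suppose that $k_1$ elements of $B$ and of the $\Pi_\tau$ are named successively. Apply the claim with $m=f^{k_1}$. We maintain the following property: after $j$ rounds, any $f^{k_1-j}$ conditions are satisfied by some choice $s$ that extends the answers given. Some answer in the next round preserves this property. Otherwise each of the at most $f$ answers would be ruled out by $f^{k_1-j-1}$ conditions, and the union of these sets would violate the property after $j$ rounds. So our answers satisfy every condition that involves only named elements.

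\smallskip
\emph{Step 2: the group $Q^0$.} Step 1 gives an oracle for $\Phi_n\to\Phi$: answer $x^i$ by $x^i$, and answer a tuple in a free factor coordinatewise. Theorem~\ref{Tree} with $\kappa=1$ turns it into a winning strategy $s_\Phi$ that agrees with this oracle on the free factors.

Define an oracle for $E_n^0\to Q^0$ as follows. All requests to $s$, including those made by $s_\Phi$, belong to a single play of the game in Step 1.
\begin{itemize}
\item An element of $\Pi_\tau$ is answered by $s$. If it lies in $B^d$, we also name its coordinates.
\item An element $(g,h)\in B\times\Phi$ is answered by the image of $(s(g),s_\Phi(h))$ in $\widehat U$.
\item The letter $t_{\tau i}$ is answered by $t_{\tau i}$, and the remaining letters by $1$.
\end{itemize}
The multiplication tables are respected because $s$ and $s_\Phi$ win their games. The edge relations hold by (ii). By Lemma~\ref{Acyl} and Theorem~\ref{Tree}, for large $n$ we obtain a winning strategy $s_0$ of any prescribed length for $E_n^0\to Q^0$. By (iii), it answers the image of each generator of $G^0$ by the image of that generator in $E_n^0$.

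\smallskip
\emph{Step 3: the group $Q$.} Let $W\colon Q\to Q^0$ be given by Lemma~\ref{Section}. Answer $q\in Q$ by the image of $s_0(W(q))$ in $E_n$.

If $q$, $q'$ and $qq'$ have been named, then in $Q^0$ we have
\[
W(q)W(q')W(qq')^{-1}=\prod_ih_i\rho_{j_i}^{\pm1}h_i^{-1}
\]
with at most $36$ factors. This is an equation of bounded length in the three values of $W$, the $h_i$ and the generators. We force it for $s_0$ in boundedly many extra rounds. Its right-hand side is then trivial in $E_n$, so we win.

Finally, represent each $g\in\Omega$ by a word in the generators, and let $q$ be its image in $Q$. In $Q^0$, the element $W(q)$ equals this word times a fixed product of conjugates of the $\rho_j^{\pm1}$ by words in the generators. These equations do not depend on $n$. Forcing them at the start gives the required answers on $\Omega$.
\end{proof}

\section{Examples of finitely presented isotypic but not isomorphic groups}\label{ExamplesSec}

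We can now prove Theorem~\ref{Main}; the examples are given in Corollary~\ref{Examples}. Let $G$ act on every $\Lambda$-module through $G\to\Lambda$, and put $G_j=K^j\rtimes G$ for $j\ge1$.

\begin{prop}\label{Elem}
Let $A$ be a $\Lambda$-module, and let $A'$ be a direct summand of $K$. Then the inclusion $A\rtimes G\le(A\oplus A')\rtimes G$ is elementary.
\end{prop}

\begin{proof}
We regard multiplication as a ternary relation, and write $\equiv_k$ for equivalence with respect to formulas of quantifier rank at most $k$. Let $\bar g$ be a finite tuple in $A\rtimes G$. Put $H_n=A\rtimes(G/K_n)$, and let $\bar h$ be the image of $\bar g$ in $H_n$. We claim that for all large $n$
\begin{equation}\label{EF}
(A\rtimes G,\ \bar g)\equiv_k(K\rtimes H_n,\ \bar h).
\end{equation}

By \eqref{Fibre}, $A\rtimes G\simeq H_n\times_QE_n$. Take a strategy $s$ of length $k+|\bar g|$ from Theorem~\ref{Split}, where $\Omega$ consists of the $G$-components of $\bar g$. First name the images of $\bar g$ in $Q$. Whenever the spoiler in the Ehrenfeucht--Fra\"iss\'e game chooses an element of either group, name its image $q$ in $Q$, and reply according to the correspondence
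\[
(h,\ v\,s(q))\in H_n\times_QE_n\quad\longleftrightarrow\quad(v,h)\in K\rtimes H_n .
\]
Here $v\in K$, and $h\in H_n$ lies over $q$.

This correspondence matches $\bar g$ with $\bar h$ and preserves equality. If $hh'=h''$ for three chosen elements, then $s(q)s(q')=s(q'')$. So in both groups the product relation between three chosen elements is equivalent to the conditions $hh'=h''$ and $v+qv'=v''$. Thus the duplicator wins, and \eqref{EF} holds.

Put $K''=K\oplus K'$, so that $K\oplus K''\simeq K$. Apply \eqref{EF} to the same tuple with $A\oplus K''$ in place of $A$. The right-hand side becomes $((K\oplus K'')\rtimes H_n,\bar h)$, which is isomorphic to $(K\rtimes H_n,\bar h)$. As $k$ and $\bar g$ are arbitrary, the inclusion $A\rtimes G\le(A\oplus K'')\rtimes G$ is elementary for every module $A$.

Now write $K''\simeq A'\oplus A''$. Starting from $A\rtimes G$, form an ascending chain by adding the summands $A'$ and $A''$ alternately. The even terms and the odd terms form two elementary chains with the same union. So the first two terms are both elementary in this union, and hence the first is elementary in the second.
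\end{proof}

\begin{prop}\label{NonIso}
The groups $G_j$ are finitely presented and pairwise non-isomorphic.
\end{prop}

\begin{proof}
The module $K^j$ is a quotient of $K$, so it has a single generator $v$. By Proposition~\ref{Module}(3), $K^j\rtimes\Lambda$ is a quotient of $\Lambda*\langle v\rangle$ by finitely many relators, each a product of $\Lambda$-conjugates of $v^{\pm1}$. Add to $G$ a generator $v$ commuting with $x$ and $x'$. Since $D=\langle x,x'\rangle$ is normal in $G$, the conjugate of $v$ by an element of $G$ now depends only on its image in $\Lambda$. Imposing the same relators therefore presents $G_j$.

By Theorem~\ref{Group}(3), $A=K^j\times M$ is the largest abelian normal subgroup of $G_j$. Its centralizer is $K^j\times C$, where $C\ge D$ is the kernel of the action of $G$ on $K$. The squares of the elements of this centralizer generate a subgroup of $C$, which contains $M$ by Theorem~\ref{Group}(2). So this subgroup meets $A$ exactly in $M$.

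Thus the abstract group $G_j$ determines the section $A/M\simeq K^j$, together with the action on it by conjugation. Hence it determines the ring $\operatorname{End}_\Lambda(K^j)$. By Proposition~\ref{Module}(2), it determines $j$.
\end{proof}

\begin{cor}\label{Examples}
The groups $G_j=K^j\rtimes G$, $j\ge1$, are finitely presented and pairwise non-isomorphic, and each embeds elementarily into every other. In particular, they are isotypic.
\end{cor}

\begin{proof}
By Proposition~\ref{Elem}, the inclusions $G_1\le G_2\le\cdots$ are elementary. So is the inclusion
\[
G_{j+1}\le(K^{j+1}\oplus K')\rtimes G\simeq G_j .
\]
Elementary embeddings preserve types. The remaining assertions are Proposition~\ref{NonIso}.
\end{proof}

\begin{cor}
For every infinite cardinal $\mu$, the group $K^{(\mu)}\rtimes G$ has cardinality $\mu$, is not finitely generated, and is isotypic to the finitely presented group $G_1$.
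\end{cor}

\begin{proof}
This group is the directed union of its proper subgroups $K^I\rtimes G$, where $I\subset\mu$ is finite and nonempty. The inclusions between these subgroups are elementary, so each is elementary in the union. Each is isotypic to $G_1$, and every finite tuple lies in one of them.
\end{proof}

\end{document}
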